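\documentclass{article}
\usepackage{amsmath,amssymb}

\newcommand{\cf}{{\rm cf}}
\newcommand{\ord}{{\rm Ord}}
\newcommand{\rk}{{\rm rk}}
\newcommand{\cP}{{\cal P}}
\newcommand{\cH}{{\cal H}}
\newcommand{\then}{\underline{then}}
\newcommand{\Then}{\underline{Then}}
\newcommand{\Proof}{\noindent{\sc Proof:}\quad}
\newcommand{\QED}[1]{\hfill$\blacksquare_{#1}$\medskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{conclusion}[theorem]{Conclusion}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}

\title{SUCCESSORS OF SINGULARS WITHOUT CHOICE:\\ RANKS ARE NOT NEEDED}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Shelah's theorem that, in $ZF+DC$, if $\mu$ is
singular of uncountable cofinality and $|\cH(\mu)|=\mu$ \then\ $\cP(\mu)$
can be well ordered, and so $\mu^+$ is regular and not measurable. The proof
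uses no ranks, filters, partition theorems or inner models.
\end{abstract}

\centerline{\sc Annotated Content}
\medskip

\noindent{\bf \S0 Introduction}
\begin{quotation}
\noindent[The theorem, its earlier proofs, and notation.]
\end{quotation}

\noindent{\bf \S1 Choosing a function}
\begin{quotation}
\noindent[Each member of a set of eventually different functions on $\kappa$
gets a label in $\cP(\cP(\kappa))$. Some member shares its label with no
other (\ref{label}). This gives a choice function (\ref{wo}).]
\end{quotation}

\noindent{\bf \S2 The power set of a strong limit singular}
\begin{quotation}
\noindent[Subsets of $\mu$ are coded by such functions, and the theorem
follows.]
\end{quotation}

\noindent{\bf \S3 Complements}
\begin{quotation}
\noindent[We recover the further information on cofinalities below $2^\mu$
given in [Sh~497, 4.6], and say exactly how much of $DC$ is needed. The proof
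of the theorem does not depend on this section.]
\end{quotation}

\setcounter{section}{-1}
\section{Introduction}

Apter and Magidor [ApMg] showed, from large cardinals, that
$\aleph_{\omega+1}$ can be measurable in a model of $ZF+DC$ in which
$|\cH(\aleph_\omega)|=\aleph_\omega$. Shelah [Sh~497, 0.1, 4.6] found that
nothing of the kind can happen at uncountable cofinality.

\begin{theorem}[Shelah]\label{main}
$[DC]$\quad Assume
\begin{description}
\item[(a)] $\mu$ is an aleph and $\mu>\kappa=\cf(\mu)>\aleph_0$,
\item[(b)] the set $B$ of bounded subsets of $\mu$ has cardinality $\mu$.
\end{description}
\Then
\begin{description}
\item[$(\alpha)$] $\cP(\mu)$ can be well ordered, that is, $2^\mu$ is an aleph,
\item[$(\beta)$] $\mu^+$ is regular,
\item[$(\gamma)$] no $\lambda$ with $\mu<\lambda\le 2^\mu$ is measurable; in
particular $\mu^+$ is not.
\end{description}
\end{theorem}

Since $\mu\subseteq B\subseteq\cH(\mu)$, clause (b) holds whenever
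$|\cH(\mu)|=\mu$.

The proof in [Sh~497] uses two ranks attached to a ``nice'' family of filters
on $\kappa$, and turns to the core model when no such family is available.
Shelah later removed the nice families in [Sh~835], the work closest to ours.
There one takes the Galvin--Hajnal rank $\rk_D(f)$ for $\aleph_1$-complete
filters $D$, and forms an ideal $J[f,D]$ by asking on which sets the rank goes
up. One proves that this is an $\aleph_1$-complete ideal, and that the ideal
and the rank together determine $f$ modulo the ideal. In $ZFC$, the theorem is
known in the form ``$\cP(\mu)\subseteq{\rm HOD}_x$ for some $x\subseteq\mu$'';
see [CFMRS]. A recent variant of that form [BCGHP, 3.21, 3.24] is proved, in
$ZFC$, by sorting the subsets of $\mu$ into levels and bounding the number of
values taken by the coding functions of each level.

These arguments organize all the coding functions at once. But to well order a
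set it is enough to single out {\em one} member of each non-empty subset $S$,
and for this no rank is needed. We label $f\in S$ by the family of all sets
$\{i: g(i)<f(i)\}$ with $g\in S$. If $f$ shares its label with another member
of $S$, then the minimum of two members of $S$ is eventually below $f$. This
cannot happen for every $f\in S$, as it would give a decreasing sequence of
ordinals. So some label has a single owner, and we take the owner of the first
such label.

The new step is Claim \ref{label}. The idea of telling functions apart by
members of $\cP(\cP(\kappa))$ is Shelah's, and Conclusion \ref{wo} also follows
from his analysis of $J[f,D]$. The coding of sets by eventually different
functions, and the well foundedness of eventual domination, are familiar from
Galvin and Hajnal [GH]. The passage from $(\alpha)$ to $(\beta)$ and $(\gamma)$
is classical; we include it for completeness.

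\begin{notation}
{\em We work in $ZF$ and list further axioms in square brackets. For
$f,g:\kappa\to\ord$:

$[g<f]$ is the set $\{i<\kappa: g(i)<f(i)\}$;

$g<^*f$ means that $g(i)<f(i)$ for all large enough $i<\kappa$;

$f,g$ are {\em eventually different} if $f(i)\ne g(i)$ for all large enough
$i<\kappa$.

\noindent If $u$ is a finite non-empty set of such functions, $\min u$ is
their pointwise minimum. An uncountable aleph $\lambda$ is {\em measurable} if
it carries a non-principal ultrafilter closed under intersections of sequences
of length $<\lambda$.}
\end{notation}

\section{Choosing a function}

\begin{claim}\label{label}
$[DC]$\quad Assume
\begin{description}
\item[(a)] $\kappa=\cf(\kappa)>\aleph_0$,
\item[(b)] $S$ is a non-empty set of pairwise eventually different functions
from $\kappa$ to $\ord$.
\end{description}
For $f\in S$ let
\[ L_S(f)=\{[g<f]: g\in S\}\in\cP(\cP(\kappa)). \]
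\Then\ there is $f\in S$ such that $L_S(h)\neq L_S(f)$ for every
$h\in S\setminus\{f\}$.
\end{claim}

\Proof Suppose there is no such $f$. Then
\begin{description}
\item[$(*)$] for every $f\in S$ there are $g,h\in S$ with $\min\{g,h\}<^*f$.
\end{description}
[Why? Take $h\in S\setminus\{f\}$ with $L_S(h)=L_S(f)$. The set $[f<h]$ is in
$L_S(h)$, hence in $L_S(f)$, so $[f<h]=[g<f]$ for some $g\in S$. For every
large enough $i$ we have $h(i)\ne f(i)$. So either $h(i)<f(i)$, or
$i\in[f<h]$ and hence $g(i)<f(i)$.]

Given a finite non-empty $u\subseteq S$, apply $(*)$ to each of its members
and collect the witnesses. This gives a finite non-empty $v\subseteq S$ with
$\min v<^*\min u$. So by $DC$ there is a sequence
$\langle u_n:n<\omega\rangle$ with $\min u_{n+1}<^*\min u_n$ for all $n$. Let
$j_n<\kappa$ be the least ordinal from which on the $n$-th inequality holds.
By (a), $j=\sup_n j_n<\kappa$. Now $\langle(\min u_n)(j):n<\omega\rangle$ is a
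strictly decreasing sequence of ordinals, a contradiction. \QED{\ref{label}}

\begin{conclusion}\label{wo}
$[DC]$\quad If $\kappa=\cf(\kappa)>\aleph_0$ and $\cP(\cP(\kappa))$ can be
well ordered, \then\ so can every set $F$ of pairwise eventually different
functions from $\kappa$ to $\ord$.
\end{conclusion}

\Proof Fix a well ordering of $\cP(\cP(\kappa))$. For non-empty
$S\subseteq F$, take the first member of $\cP(\cP(\kappa))$ which equals
$L_S(f)$ for exactly one $f\in S$; there is one by \ref{label}. Call this
unique function $H(S)$. So $H$ is a choice function on the non-empty subsets
of $F$, and Zermelo's recursion $f_\xi=H(F\setminus\{f_\eta:\eta<\xi\})$
enumerates $F$. \QED{\ref{wo}}

\section{The power set of a strong limit singular}

\noindent{\sc Proof of Theorem \ref{main}:}\quad Being a cofinality, $\kappa$
is regular. Fix a bijection $c:B\to\mu$ and an increasing sequence
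$\langle\mu_i:i<\kappa\rangle$ of ordinals cofinal in $\mu$. For
$X\subseteq\mu$ define $f_X:\kappa\to\mu$ by
\[ f_X(i)=c(X\cap\mu_i). \]

\noindent\underline{Clause $(\alpha)$}:\quad We check the assumptions of
\ref{wo}.
\begin{description}
\item[$(*)_1$] If $X\neq Y$ then $f_X,f_Y$ are eventually different.
\end{description}
[Why? $X\cap\mu_i\ne Y\cap\mu_i$ as soon as $\mu_i>\min(X\triangle Y)$.]
\begin{description}
\item[$(*)_2$] $\cP(\cP(\kappa))$ can be well ordered.
\end{description}
[Why? As $\cP(\kappa)\subseteq B$, the map $c$ orders $\cP(\kappa)$ in some
type $\tau\le\mu$. If $\tau=\mu$ then by $(*)_1$ we get
$2^\mu\le\mu^\kappa=2^{\kappa\times\kappa}=2^\kappa=\mu$, contrary to Cantor's
theorem. So $\tau<\mu$, and $\cP(\cP(\kappa))$ is in bijection with
$\cP(\tau)\subseteq B$.]

By \ref{wo} the set $\{f_X:X\subseteq\mu\}$ can be well ordered, and so by
$(*)_1$ the same holds for $\cP(\mu)$.
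\medskip

\noindent\underline{Clause $(\beta)$}:\quad By $(\alpha)$ we can fix a well
ordering of $\cP(\mu\times\mu)$. For $\xi\in[\mu,\mu^+)$, the first relation
which well orders $\mu$ in type $\xi$ determines a bijection
$b_\xi:\mu\to\xi$. If $C\subseteq[\mu,\mu^+)$ were unbounded with
$|C|\le\mu$, then $(\xi,\eta)\mapsto b_\xi(\eta)$ would map $C\times\mu$, a
set of cardinality $\mu$, onto $\mu^+$. This is impossible.
\medskip

\noindent\underline{Clause $(\gamma)$}:\quad Suppose that
$\mu<\lambda\le2^\mu$ and that the ultrafilter $U$ witnesses that $\lambda$ is
measurable. Let $\langle X_\xi:\xi<\lambda\rangle$ be distinct subsets of
$\mu$. For $\eta<\mu$ let $A_\eta$ be whichever of
$\{\xi<\lambda:\eta\in X_\xi\}$ and its complement is in $U$. Then
$\bigcap_{\eta<\mu}A_\eta$ belongs to $U$ and has at most one element, a
contradiction. Finally, $2^\mu$ is an aleph greater than $\mu$, so
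$\mu^+\le 2^\mu$. \QED{\ref{main}}

\section{Complements}

Theorem 4.6 of [Sh~497], which also assumes that a nice family $E$ is given,
has one more assertion: cofinal subsets of the limit ordinals below $2^\mu$
can be chosen simultaneously, with few order types. We derive this from
\ref{main}$(\alpha)$, with a bound that does not involve $E$. As suggested in
the discussion following that theorem, we pass to a model of $ZFC$. There we
quote the theorem of [GH]: in $ZFC$, if $\aleph_\gamma$ is a strong limit
singular cardinal of uncountable cofinality $\kappa$, then
$2^{\aleph_\gamma}<\aleph_{(|\gamma|^\kappa)^+}$.

\begin{claim}\label{ladders}
$[DC]$\quad Assume (a), (b) of \ref{main}, and let $\mu=\aleph_\gamma$. \Then\
there are a set $R\subseteq2^\mu$ and a function $e$ such that
\begin{description}
\item[(i)] for each limit $\delta<2^\mu$, $e(\delta)$ is an unbounded subset
of $\delta$ whose order type is in $R$,
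\item[(ii)] $R\cap\mu$ is the set of infinite regular cardinals below $\mu$,
\item[(iii)] every member of $R\setminus\mu$ has cofinality $>\mu$,
\item[(iv)] $|R\setminus\mu|\le|{}^\kappa\gamma|$.
\end{description}
\end{claim}

\Proof Let $\chi=2^\mu$ and let $\langle X_\xi:\xi<\chi\rangle$ list
$\cP(\mu)$ without repetitions. Put $M=L[A]$, where
$A=\{(\xi,\eta):\eta\in X_\xi\}$. So $M$ is a model of $ZFC$ containing the
list, hence all subsets of $\mu$ and of $\mu\times\mu$. Every $h:\mu\to\chi$
is in $M$, since it can be read off from the list and the set
$\{(\zeta,\eta):\eta\in X_{h(\zeta)}\}\subseteq\mu\times\mu$. Therefore $M$
has the true cardinals up to $\mu$, and $\cf^M(\delta)=\cf(\delta)$ whenever
$\delta<\chi$ and $\cf(\delta)\le\mu$.

Let $R$ be the set of infinite regular cardinals of $M$ below $\chi$. Let
$e(\delta)$ be the first unbounded subset of $\delta$ of order type
$\cf^M(\delta)$ in the canonical well ordering of $M$. Clauses (i) and (ii)
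are immediate. If $\sigma\in R$ and $\cf(\sigma)\le\mu$, then
$\sigma=\cf^M(\sigma)=\cf(\sigma)$, so $\sigma<\mu$ as $\mu$ is singular. This
gives (iii).

For an aleph $\nu\in[\kappa,\mu)$, the computation in $(*)_2$ of \S2, with
$2^\nu$ in place of $2^\kappa$, shows that $|\cP(\nu)|<\mu$. A bijection
witnessing this is coded by a subset of $\mu\times\mu$, so it lies in $M$.
Thus in $M$ the cardinal $\mu=\aleph_\gamma$ is strong limit of uncountable
cofinality $\kappa$, and $2^\mu=\chi$. By [GH], applied in $M$, the set $R$
has cardinality at most $(|\gamma|^\kappa)^M$. Since
${}^\kappa\gamma\subseteq M$, clause (iv) follows. \QED{\ref{ladders}}

\begin{remark}
{\em
\begin{enumerate}
\item The proof of \ref{main} uses $DC$ and the uncountability of $\kappa$
only in the last paragraph of the proof of \ref{label}. All that is needed
there is that every non-empty subset of ${}^\kappa\mu$ has a $<^*$-minimal
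member: apply this to the set of all the functions $\min u$. Conversely, if
$\cP(\mu)$ can be well ordered then so can ${}^\kappa\mu$, and then a
non-empty subset with no minimal member would yield a $<^*$-decreasing
$\omega$-sequence, which is impossible. So in $ZF$, under (a) and (b) of
\ref{main}, clause $(\alpha)$ is {\em equivalent} to the well foundedness of
$({}^\kappa\mu,<^*)$.

\item The well ordering of $\cP(\mu)$ obtained in \S2 is definable from $c$
and $\langle\mu_i:i<\kappa\rangle$, and these can be coded by one set
$x\subseteq\mu$. So the same proof gives $\cP(\mu)\subseteq{\rm HOD}_x$.
\end{enumerate}}
\end{remark}

\bigskip
\centerline{\sc REFERENCES}
\begin{description}
\item[\mbox{[ApMg]}] A.~Apter, M.~Magidor, {\em Instances of dependent choice
and the measurability of $\aleph_{\omega+1}$}, Annals of Pure and Applied
Logic, 74(1995):203--219.
\item[\mbox{[BCGHP]}] T.~Benhamou, J.~Cummings, G.~Goldberg, Y.~Hayut,
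A.~Poveda, {\em Compactness phenomena in HOD and the optimality of Magidor's
covering theorem}, arXiv:2608.24190 (2026).
\item[\mbox{[CFMRS]}] J.~Cummings, S.-D.~Friedman, M.~Magidor, A.~Rinot,
D.~Sinapova, {\em Ordinal definable subsets of singular cardinals}, Israel J.
of Mathematics, 226(2018):781--804.
\item[\mbox{[GH]}] F.~Galvin, A.~Hajnal, {\em Inequalities for cardinal
powers}, Annals of Mathematics, 101(1975):491--498.
\item[\mbox{[Sh 497]}] S.~Shelah, {\em Set theory without choice: not
everything on cofinality is possible}, Archive for Mathematical Logic,
36(1997):81--125; arXiv:math/9512227.
\item[\mbox{[Sh 835]}] S.~Shelah, {\em Pcf without choice}, Archive for
Mathematical Logic, 63(2024):623--654; arXiv:math/0510229.
\end{description}

\end{document}
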